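# Inner amenability of HLS and AFS groupoids in two formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buss and Kranz proved that the Higson–Lafforgue–Skandalis and Alekseev–Finn-Sell groupoids of a residually finite group are inner amenable exactly when the group is amenable. We give a direct proof, with one formula for each direction, that treats both groupoids at once and uses no theory of amenable groupoids or actions. We also reprove in one paragraph their theorem that these groupoids do not come from partial actions unless the group is locally finite. Both arguments lead to sharp statements.

## 1. Introduction

Let $\Gamma$ be a discrete group, and let $N_0\supseteq N_1\supseteq\cdots$ be finite-index normal subgroups with trivial intersection. These data define two locally compact Hausdorff étale groupoids: the group bundle $G_{\rm HLS}$ of Higson, Lafforgue and Skandalis [HLS], and its principal variant $G_{\rm AFS}$, due to Alekseev and Finn-Sell [AFS].

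Anantharaman-Delaroche [AD] asked whether every étale groupoid is inner amenable. The main theorem of Buss and Kranz shows that the answer is no.

**Theorem 1** ([BK, Theorem 6.8]). *The following are equivalent:*

1. *$\Gamma$ is amenable;*
2. *$G_{\rm HLS}$ is inner amenable;*
3. *$G_{\rm AFS}$ is inner amenable.*

Its companion answers a question of Exel.

**Theorem 2** ([BK, Corollary 3.8]). *If $\Gamma$ is not locally finite, then neither $G_{\rm HLS}$ nor $G_{\rm AFS}$ is isomorphic to the transformation groupoid of a partial action of a discrete group.*

### The known proofs

The only earlier proofs I know are those of [BK]. For Theorem 1 they run as follows.

- (1)⇒(2) quotes the topological amenability of $G_{\rm HLS}$ from [W].
- (2)⇒(3) quotes the permanence of inner amenability under locally proper homomorphisms from [AD].
- (3)⇒(1) uses a compactness argument in $G_{\rm AFS}\times G_{\rm AFS}$ to find a finite level that approximates the level at infinity uniformly. This shows that the action of $\Gamma$ on its profinite completion is topologically amenable. It then quotes the fact that an amenable action with an invariant probability measure forces the group to be amenable.

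For Theorem 2, they introduce an auxiliary property $\Delta$ and verify it for partial actions. They then prove an equicontinuity statement for the unit space of $G_{\rm AFS}$, and contradict property $\Delta$ by following words in a generating set through an open cover.

### What is new

We prove Theorem 1 by passing directly between functions on $\Gamma$ and functions on $G\times G$, using formulas (I) and (II) below. Because we integrate at the start, dominated convergence replaces the uniform approximation. None of the three quoted results is needed, and neither is the notion of an amenable groupoid or action. The only input about amenability is its textbook characterization for discrete groups.

For $G_{\rm HLS}$, the obstruction now takes one sentence. If $\varphi$ witnesses inner amenability, then the functions
$$\gamma\longmapsto\varphi\big((n,\gamma N_n),(\infty,\gamma)\big)$$
on $\Gamma$ are positive definite and finitely supported, and they converge to the diagonal values of $\varphi$. For $G_{\rm AFS}$ one adds an integral sign.

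We prove Theorem 2 by writing down an increasing sequence of finite subgroups with union $\Gamma$. This needs no property $\Delta$, equicontinuity or generating sets.

Section 5 contains two complements that are not in [BK] and are not needed for Theorems 1 and 2. The failure of inner amenability is measured exactly by Kesten's spectral radius. Each of the two groupoids comes from a partial action if and only if $\Gamma$ is countable and locally finite. The results of [BK] on other classes of groupoids are independent of these and are not treated here.

**Credit.** The idea of pairing an arrow at infinity with its image at a finite level comes from [BK], as does the use of Haar measure. Averaging positive type functions and pushing Følner sets to finite quotients are classical devices; compare Guentner's theorem on box spaces [R, Proposition 11.39]. Explicit lifts of positive definite functions from $\Gamma$ to $G_{\rm HLS}$ appear in [DG].

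## 2. Definitions and notation

### The groupoids

Let $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$ be the one-point compactification. Put $N_\infty=\{1\}$ and $\Gamma_n=\Gamma/N_n$, with quotient maps $\pi_n\colon\Gamma\to\Gamma_n$.

The groupoid $G_{\rm HLS}$ is the bundle of groups $\bigsqcup_{n\in\overline{\mathbb N}}\{n\}\times\Gamma_n$. Points with $n<\infty$ are isolated. The sets $\{(k,\pi_k(\gamma)):n\le k\le\infty\}$, for $n\in\mathbb N$, form a neighbourhood base at $(\infty,\gamma)$.

Let $\widehat\Gamma=\varprojlim_{n\in\mathbb N}\Gamma_n$. For $x\in\widehat\Gamma$ and $n<\infty$, let $x_n$ be the image of $x$ in $\Gamma_n$, and put $x_\infty=x$. Let
$$X=\{(n,x_n):n\in\overline{\mathbb N},\ x\in\widehat\Gamma\}.$$
Points with $n<\infty$ are isolated. The sets $\{(k,y_k):n\le k\le\infty,\ y_n=x_n\}$, for $n\in\mathbb N$, form a neighbourhood base at $(\infty,x)$. Then
$$G_{\rm AFS}=\{(n,a,z):a\in\Gamma_n,\ (n,z)\in X\},$$
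with the topology inherited from $G_{\rm HLS}\times X$ and the product $(n,b,az)(n,a,z)=(n,ba,z)$.

From now on $G$ denotes either groupoid. For $\gamma\in\Gamma$, $n\in\overline{\mathbb N}$ and $x$ in a compact group $K$, we use the following common notation.

| $G$ | $K$ | $[\gamma,x]_n$ |
|---|---|---|
| $G_{\rm HLS}$ | trivial group | $(n,\pi_n(\gamma))$ |
| $G_{\rm AFS}$ | $\widehat\Gamma$ | $(n,\pi_n(\gamma),x_n)$ |

The group $\Gamma$ acts on $K$ by left translation and preserves the Haar probability measure $\mu$. Every arrow has the form $g=[\gamma,x]_n$. We call $n$ its *level* and $\bar g=\pi_n(\gamma)$ its *label*. Let $G_n$ be the set of arrows of level $n$.

Three facts are immediate from the definitions.

**(a)** Composable arrows have the same level, and
$$[\gamma,\eta x]_n\,[\eta,x]_n=[\gamma\eta,x]_n .$$
The source of $[\gamma,x]_n$ is $[1,x]_n$. An arrow is a unit if and only if its label is $1$.

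**(b)** For $n<\infty$, the set $G_n$ consists of finitely many isolated points.

**(c)** For fixed $\gamma$, the map $(n,x)\mapsto[\gamma,x]_n$ is continuous on the compact space $\overline{\mathbb N}\times K$. Its image $B_\gamma$ is compact and open, and $g\in G_n$ lies in $B_\gamma$ exactly when $\bar g=\pi_n(\gamma)$.

The sets $B_\gamma$ cover $G$. Hence every compact subset of $G$ lies in $B_F=\bigcup_{\gamma\in F}B_\gamma$ for some finite $F\subseteq\Gamma$.

### Inner amenability

A function $\varphi$ on a groupoid is of *positive type* if the matrix $(\varphi(g_ig_j^{-1}))_{i,j}$ is positive semidefinite whenever $g_1,\dots,g_d$ have a common source. On a group we say *positive definite*.

Call $\varphi\colon G\times G\to\mathbb C$ *admissible* if it is continuous, of positive type, at most $1$ on units, and properly supported. Since the unit space of $G$ is compact, *properly supported* means that
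$$\operatorname{supp}\varphi\cap(C\times G)\quad\text{and}\quad\operatorname{supp}\varphi\cap(G\times C)$$
are relatively compact for every compact $C\subseteq G$.

The groupoid $G$ is *inner amenable* [AD, BK] if, for every compact $C\subseteq G$ and every $\varepsilon>0$, there is an admissible $\varphi$ with $\sup_{g\in C}|\varphi(g,g)-1|<\varepsilon$.

Amenability of the group $\Gamma$ is equivalent to each of the following conditions [BO, Theorem 2.6.8].

- For all finite $F\subseteq\Gamma$ and $\varepsilon>0$, there is a finitely supported positive definite function $\psi$ with $|\psi-1|<\varepsilon$ on $F$.
- For all finite $F\subseteq\Gamma$ and $\varepsilon>0$, there is a nonempty finite set $A\subseteq\Gamma$ with $|\gamma A\cap A|>(1-\varepsilon)|A|$ for all $\gamma\in F$ (a Følner set).

We write $\lambda$ for the left regular representation of a group.

## 3. Proof of Theorem 1

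### If $G$ is inner amenable, then $\Gamma$ is amenable

For an admissible $\varphi$ and $n\in\overline{\mathbb N}$, define a function on $\Gamma$ by
$$\psi_n(\gamma)=\int_K\varphi\big([\gamma,x]_n,\ [\gamma,x]_\infty\big)\,d\mu(x).\tag{I}$$

*Each $\psi_n$ is positive definite.* Given $\gamma_1,\dots,\gamma_d\in\Gamma$, the arrows $g_i(x)=([\gamma_i,x]_n,[\gamma_i,x]_\infty)$ have a common source. Substituting $\gamma_jx$ for $x$ and using (a), we get
$$\psi_n(\gamma_i\gamma_j^{-1})=\int_K\varphi\big(g_i(x)g_j(x)^{-1}\big)\,d\mu(x).$$
This is an average of positive semidefinite matrices.

*For $n<\infty$, $\psi_n$ is finitely supported.* Since $G_n$ is finite, proper support gives a finite $E\subseteq\Gamma$ with $\operatorname{supp}\varphi\cap(G_n\times G)\subseteq G_n\times B_E$. For $\gamma\notin E$ we have $[\gamma,x]_\infty\notin B_E$, so the integrand vanishes.

*The functions $\psi_n$ converge pointwise to $\psi_\infty$.* By (c), the integrand is continuous, hence bounded, on $\overline{\mathbb N}\times K$. So dominated convergence applies.

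Given a finite $F\subseteq\Gamma$ and $\varepsilon>0$, choose $\varphi$ with $\sup_{g\in B_F}|\varphi(g,g)-1|<\varepsilon$. Then $|\psi_\infty-1|<\varepsilon$ on $F$. Hence $|\psi_n-1|<\varepsilon$ on $F$ for some finite $n$, and $\Gamma$ is amenable.

### If $\Gamma$ is amenable, then $G$ is inner amenable

Let $\xi\ge0$ be a finitely supported unit vector in $\ell^2(\Gamma)$, and put $u(\gamma)=\langle\lambda(\gamma)\xi,\xi\rangle\in[0,1]$. Define
$$\varphi=\sum_{\gamma\in\Gamma}u(\gamma)\,1_{B_\gamma\times B_\gamma}.\tag{II}$$
The sum is finite, so $\varphi$ is continuous and compactly supported.

Fix levels $k,l$. Put $p=(\pi_k,\pi_l)\colon\Gamma\to\Gamma_k\times\Gamma_l$ and $\xi'=\sum_{\alpha\in\Gamma}\xi(\alpha)\delta_{p(\alpha)}$. For $(g,h)\in G_k\times G_l$ we have
$$\varphi(g,h)=\sum_{p(\alpha\beta^{-1})=(\bar g,\bar h)}\xi(\alpha)\xi(\beta)=\langle\lambda(\bar g,\bar h)\xi',\xi'\rangle .$$
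So $\varphi$ is of positive type.

It remains to normalize $\varphi$. Choose $m\in\mathbb N$ such that $\pi_m$ is injective on the support of $\xi$. Then $\xi'$ is a unit vector whenever $\max(k,l)\ge m$. On the blocks $G_k\times G_l$ with $k,l<m$, redefine $\varphi$ to be $1$. This changes only finitely many isolated points, and positive type is checked on each block separately. The resulting function equals $1$ on units, is admissible, and satisfies
$$u(\gamma)\le\varphi(g,g)\le1\qquad(\gamma\in\Gamma,\ g\in B_\gamma).\tag{$*$}$$

Given a compact set $C\subseteq B_F$ and $\varepsilon>0$, take $\xi=|A|^{-1/2}1_A$ for a Følner set $A$. Then $u(\gamma)=|\gamma A\cap A|/|A|>1-\varepsilon$ for $\gamma\in F$. By $(*)$, $G$ is inner amenable. ∎

## 4. Proof of Theorem 2

Suppose $G\cong\Lambda\ltimes Y$ for a partial action of a discrete group $\Lambda$. The projection $(t,y)\mapsto t$ gives a continuous homomorphism $c\colon G\to\Lambda$ that sends only units to $1$. For $n\in\mathbb N$ put
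$$F_n=\big\{\gamma\in\Gamma:\ c([\gamma,x]_k)=c([\gamma,x]_\infty)\ \text{ for all }x\in K\text{ and }k\ge n\big\}.$$
By (a), these sets form an increasing sequence of subgroups.

- *Their union is $\Gamma$.* For fixed $\gamma$, the pairs $(k,x)$ satisfying the equation form an open subset of $\overline{\mathbb N}\times K$ containing $\{\infty\}\times K$. Since $K$ is compact, this set contains $[n,\infty]\times K$ for some finite $n$.
- *Each $F_n$ is finite.* If $\gamma\in F_n\cap N_n$, then $[\gamma,x]_n$ is a unit. Thus $c([\gamma,x]_\infty)=1$, and so $\gamma=1$. Hence $F_n$ embeds in the finite group $\Gamma_n$.

Therefore $\Gamma$ is locally finite, and also countable. ∎

**Remark.** Corollary 3.8 of [BK] also asserts that property $\Delta$ fails, and the same argument proves this. Property $\Delta$ provides an open subgroupoid $H\subseteq G\times G$ containing the diagonal, such that $H\cap(C\times G)$ has finite source fibres for every compact $C$. Define $F_n$ using the condition $([\gamma,x]_k,[\gamma,x]_\infty)\in H$ in place of the equation. As before, these sets are closed under products and inverses and increase to $\Gamma$. They are finite because $\gamma\mapsto([\gamma,1]_n,[\gamma,1]_\infty)$ injects $F_n$ into one source fibre of $H\cap(G_n\times G)$.

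## 5. Sharp forms

Formulas (I) and (II) determine the optimal constant in Theorem 1.

**Theorem 3.** *Let $S\subseteq\Gamma$ be finite, nonempty and symmetric, and put $M=|S|^{-1}\sum_{\gamma\in S}\lambda(\gamma)$. Then*
$$\sup_{\varphi\ \mathrm{admissible}}\ \ \min_{(n,x)\in\overline{\mathbb N}\times K}\ \frac1{|S|}\sum_{\gamma\in S}\operatorname{Re}\varphi\big([\gamma,x]_n,[\gamma,x]_n\big)=\|M\|.$$

*Proof.* Let $\varphi$ be admissible and $n<\infty$. Since $\psi_n$ is finitely supported and positive definite, the formula $\langle T\delta_\alpha,\delta_\beta\rangle=\psi_n(\beta^{-1}\alpha)$ defines a bounded positive operator on $\ell^2(\Gamma)$ that commutes with $\lambda$. The vector $\zeta=T^{1/2}\delta_1$ satisfies $\psi_n(\gamma)=\langle\lambda(\gamma)\zeta,\zeta\rangle$ and $\|\zeta\|^2=\psi_n(1)\le1$. Thus
$$\frac1{|S|}\sum_{\gamma\in S}\operatorname{Re}\psi_n(\gamma)=\langle M\zeta,\zeta\rangle\le\|M\|.$$
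Letting $n\to\infty$ gives the same bound for $\psi_\infty$. The minimum in the statement is at most the average over $\{\infty\}\times K$, so it is at most $\|M\|$.

Conversely, by $(*)$ the supremum is at least $\langle M\xi,\xi\rangle$ for every finitely supported unit vector $\xi\ge0$. These numbers have supremum $\|M\|$, because $M$ is self-adjoint with nonnegative matrix entries. ∎

For example, let $\Gamma$ be free on $a,b$ and let $S=\{a^{\pm1},b^{\pm1}\}$. Then $\|M\|=\sqrt3/2$ by Kesten [K]. So every admissible $\varphi$ has $\operatorname{Re}\varphi(g,g)\le\sqrt3/2$ at some $g\in B_S$, whichever sequence $(N_n)$ is used.

The proof of Theorem 2 can also be reversed. In this direction, [BK, Proposition 3.9 and Example 3.10] prove a strong form of property $\Delta$ for countable locally finite groups, and construct a partial action in one example.

**Theorem 4.** *$G$ is isomorphic to the transformation groupoid of a partial action of a discrete group if and only if $\Gamma$ is countable and locally finite.*

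*Proof.* Necessity was shown in Section 4. For sufficiency, write $\Gamma$ as the union of finite subgroups $\{1\}=L_0\subseteq L_1\subseteq\cdots$. Put $F_n=L_j$, where $j\le n$ is the largest index with $L_j\cap N_n=\{1\}$. The groups $F_n$ increase to $\Gamma$, and $\pi_n$ is injective on $F_n$.

Form the amalgamated free products
$$\Lambda_{-1}=\Gamma,\qquad\Lambda_n=\Lambda_{n-1}*_{F_n}\Gamma_n\quad(n\in\mathbb N),$$
identifying $\gamma\in F_n$ with $\pi_n(\gamma)$. The factors of an amalgamated free product embed in it [S, §I.1.2]. So $\Lambda=\bigcup_n\Lambda_n$ contains $\Gamma$ and every $\Gamma_n$.

The map $c\colon G\to\Lambda$, $c(g)=\bar g$, is a homomorphism that sends only units to $1$. It is continuous: arrows of finite level are isolated, and if $\gamma\in F_n$, then $c=\gamma$ on the open set of arrows in $B_\gamma$ of level at least $n$.

By the criterion of de Castro and Kang [CK, Theorem 3.9], a locally compact Hausdorff étale groupoid with such a homomorphism into a discrete group is the transformation groupoid of a partial action. Explicitly, each $c^{-1}(t)$ is an open bisection, $t$ acts by $s(g)\mapsto r(g)$ for $g\in c^{-1}(t)$, and $g\mapsto(c(g),s(g))$ is the isomorphism. ∎
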